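\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\avg}{avg}

\title[The optimal bound on entropy]{Eigenvalues in \v{C}ech cohomology and the optimal bound on entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B40, 55N05, 11R06, 28A80}

\begin{document}

\begin{abstract}
For every nonzero algebraic number $\lambda$ we compute the infimum of the topological entropies of the maps $f \colon X \to X$ of compact Hausdorff spaces that have $\lambda$ as an eigenvalue in the first \v{C}ech cohomology group. The answer is an explicit function of the minimal polynomial of $\lambda$. It follows that Manning's inequality $h(f) \ge \log|\lambda|$ holds without local connectedness when $\lambda$ has degree $d \le 2$ and fails in every higher degree, where the correct inequality is $h(f) \ge (\log|\lambda|)/(d-1)$. The main tool is a version of a theorem of Hochman on self-similar measures for ergodic sequences of digits and products of real, complex and $p$--adic fields.
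\end{abstract}

\maketitle

\section{Introduction}

Lower bounds for the topological entropy \cite{adler} of a map $f \colon X \to X$ are often read from its action on cohomology. On a compact manifold, Manning \cite{manning} proved that $h(f) \ge \log|\lambda|$ for every continuous map and every eigenvalue $\lambda$ in degree one. Yomdin \cite{yomdin} obtained the same inequality in all degrees for $C^\infty$ maps, while a recent preprint \cite{openai} announces a $C^1$ counterexample in degree two.

Many spaces of dynamical interest, such as solenoids and other attractors, are not locally connected, and for them one turns to \v{C}ech cohomology. Hern\'andez-Corbato, Nieves-Rivera, Ruiz del Portal and S\'anchez-Gabites \cite{hnrs} studied the eigenvalues $\lambda$ of $f^*$ in $\check H^1(X;\C)$ with $|\lambda|>1$. They extended Manning's inequality to all locally connected compact spaces. For a general compact space they proved that $h(f) \ge (\log|\lambda|)/d$, where $d$ is the degree of the algebraic number $\lambda$. As far as we know this has remained the best general bound. For attractors in manifolds, a related bound that depends only on the group $\check H^1(X;\Z)$ has been given by Averna, Barge and S\'anchez-Gabites \cite{abs}.

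In this article we find the best possible bound for each individual $\lambda \neq 0$. Let $a(\lambda) \ge 1$ be the leading coefficient of the minimal polynomial of $\lambda$ over $\Z$, let $\lambda_1,\ldots,\lambda_d$ be its roots, and put $\rho(\lambda) = \max\{1,|\lambda_1|,\ldots,|\lambda_d|\}$. Define
\begin{equation}\label{eq:E}
\Lambda(\lambda) = \log a(\lambda) + \log\rho(\lambda), \qquad E(\lambda) = \min_{n \in \Z\setminus\{0\}} \frac{\Lambda(\lambda^n)}{|n|}.
\end{equation}
For example, if $\lambda$ is an algebraic unit then $E(\lambda)$ is the smaller of $\log\max|\lambda_i|$ and $-\log\min|\lambda_i|$. Theorems \ref{teo:lower} and \ref{teo:upper} state that
\[
\inf\big\{ h(f) : \lambda \text{ is an eigenvalue of } f^* \text{ in } \check H^1(X;\C) \big\} = E(\lambda),
\]
where $f$ ranges over all continuous maps of compact Hausdorff spaces, or only over homeomorphisms of one--dimensional metric continua. In particular, local connectedness cannot be removed from Manning's inequality. For $d \ge 2$ the denominator $d$ in the bound of \cite{hnrs} can be replaced with $d-1$ and with nothing smaller. Also, the entropy is positive as soon as some nonzero eigenvalue is not a root of unity, whatever its modulus (Corollary \ref{cor:degree}).

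As in \cite{hnrs}, the proof exploits the arithmetic of a finite-valued representative of the eigenvector. Here the eigenvector determines a covering space $\tX$ of $X$ and assigns to each orbit a sequence of digits in $\Q(\lambda)$. Reading these digits in base $\lambda$ gives a continuous function on $\tX$ for each absolute value of $\Q(\lambda)$ for which $|\lambda| \ne 1$. There are then two cases. If one of these functions varies along a component of $\tX$, we use a formula for the entropy of random expansions in base $\lambda$ (Theorem \ref{teo:projection}). For independent digits and one real absolute value that formula is a consequence of Hochman's theorem \cite{hochman}, see \cite{bv}. Related results are those of Jordan and Rapaport \cite{jr} for ergodic measures and of Rapaport \cite{rapaport} for diagonal real systems. We need ergodic digits and several absolute values at once, some of them $p$--adic, so we give a full proof, which follows Hochman's strategy. In the second case the components of $\tX$ extend only in directions where $\lambda$ acts by rotations. This resembles the situation studied by Lindenstrauss and Schmidt \cite{ls} for invariant sets of nonexpansive group automorphisms. However, our map follows the rotations only up to an error that grows with time, and a different argument is required.

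Section \ref{sec:background} collects background material and Section \ref{sec:digits} constructs the digits. Sections \ref{sec:scale} and \ref{sec:projection} deal with random expansions and do not involve the space $X$. The results on topological entropy are stated and proved in Section \ref{sec:main}, except for the second of the cases above, which is left to Section \ref{sec:neutral}.

\section{Background on algebraic numbers and entropy}\label{sec:background}

\subsection{Absolute values}

A reference for this subsection is \cite[Chapter 1]{bg}. Let $\lambda \ne 0$ be algebraic of degree $d$ and let $K = \Q(\lambda)$. Each place $v$ of $K$ lies over a prime $p$ (a finite place) or over $p = \infty$ (an archimedean place), and we write $\Q_\infty = \R$. We denote by $K_v$ the completion, by $|\cdot|_v$ the absolute value that extends the usual one of $\Q_p$, and by $d_v$ the degree $[K_v:\Q_p]$. The product formula says that $\prod_v |\gamma|_v^{d_v} = 1$ for $\gamma \in K \setminus\{0\}$. We also need the following count \cite[Chapter V, \S 1, Theorem 0]{lang}: if $r_v$ are positive numbers, almost all equal to $1$, then
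\begin{equation}\label{eq:count}
\#\{\gamma \in K : |\gamma|_v \le r_v \text{ for all } v\} \le C_K \max\Big\{1, \prod_v r_v^{d_v}\Big\}.
\end{equation}

A place is \emph{expanding} if $|\lambda|_v > 1$ and \emph{contracting} if $|\lambda|_v < 1$. There are finitely many of each kind. For a finite set $Q$ of places put
\[
K_Q = \prod_{v \in Q} K_v, \qquad m_Q = \sum_{v \in Q} d_v \log|\lambda|_v,
\]
and map $K$ diagonally into $K_Q$. When $Q$ is the set of finite expanding places, $m_Q = \log a(\lambda)$. When $Q$ is the set of all expanding places, $m_Q$ is the logarithmic Mahler measure $m(\lambda) = \log a(\lambda) + \sum_i \log\max\{1,|\lambda_i|\}$. It satisfies $m(\lambda^{-1}) = m(\lambda) \ge \Lambda(\lambda)$, and by Kronecker's theorem it vanishes only at roots of unity.

The expression of $\log a$ in terms of places shows that $\log a(\lambda^n) = n (\deg\lambda^n/d) \log a(\lambda)$ for $n \ge 1$. Hence, if $d_*$ is the least degree of a positive power of $\lambda$, the minimum in \eqref{eq:E} exists and
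\begin{equation}\label{eq:E2}
E(\lambda) = \min\Big\{ \frac{d_*}{d}\log a(\lambda) + \log\rho(\lambda),\ \frac{d_*}{d}\log a(\lambda^{-1}) + \log\rho(\lambda^{-1}) \Big\}.
\end{equation}
In particular $E(\lambda^n) = |n| E(\lambda)$. We say that $\lambda$ is \emph{stable} if it is not a root of unity and $\Q(\lambda^n) = K$ for all $n \ge 1$. Unless $\lambda$ is a root of unity, any positive power of least degree is stable. For stable $\lambda$ we have $E(\lambda) = \min\{\Lambda(\lambda),\Lambda(\lambda^{-1})\}$.

\subsection{Topological entropy}

All compact spaces are assumed to be Hausdorff. For an open covering $\mathcal U$ let $s(\mathcal U)$ be the least cardinality of a subcover and put $\mathcal U^n = \mathcal U \vee \cdots \vee f^{-n}\mathcal U$. Then $h(f) = \sup_{\mathcal U} \lim_n \frac1n \log s(\mathcal U^n)$. One has $h(f^n) = n h(f)$ for $n \ge 1$, and $h(f^{-1}) = h(f)$ for homeomorphisms \cite{adler}.

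The \emph{natural extension} of $f$ is the shift homeomorphism $\hat f$ of the inverse limit $\varprojlim (X,f)$. Every open covering of the limit is refined by one pulled back from a single coordinate, so $h(\hat f) \le h(f)$. By the continuity of \v{C}ech cohomology \cite[Chapter X]{es}, every nonzero eigenvalue of $f^*$ is an eigenvalue of $\hat f^*$.

\subsection{Shannon entropy}

We write $H$ for the entropy of random variables, $I$ for mutual information and $D(\cdot\|\cdot)$ for relative entropy, and use their standard properties freely \cite{gray}. These include Pinsker's inequality, by which laws with small relative entropy are close in total variation, and the inequality
\begin{equation}\label{eq:dv}
\int \varphi \, d\mathbf P \le D(\mathbf P\|\mathbf P_0) + \log\int e^{\varphi}\, d\mathbf P_0 .
\end{equation}
The latter implies that $D(\mathbf P\|\mathbf P_0) \ge -\log \mathbf P_0(A)$ whenever $\mathbf P(A) = 1$.

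\begin{lemma}\label{lem:compare}
Let $A,Z,A',Z'$ be finite-valued random variables. Suppose that $A$ has at most $b$ possible values given $Z$, and so does $A'$ given $Z'$. Suppose also that, on an event of probability $1-\theta$, the variables $A$ and $A'$ determine each other up to $C$ choices, and so do $Z$ and $Z'$. Then
\[
|H(A|Z) - H(A'|Z')| \le \theta\log b + \log(2C^2).
\]
\end{lemma}
\begin{proof}
Conditioning on whether the event occurs lowers $H(A|Z)$ by at most $\log 2$ and does not increase $H(A'|Z')$. On the event use $H(A|Z) \le H(Z'|Z) + H(A'|Z') + H(A|A')$, and on its complement use the bound $\log b$. Then exchange the two pairs.
\end{proof}

\section{A symbolic description of eigenvectors}\label{sec:digits}

In this section $f$ is a homeomorphism of a compact space $X$ and $\lambda$ is an eigenvalue of $f^*$ in $\check H^1(X;\C)$.

By compactness, $\check H^1(X;\mathbb K) = \check H^1(X;\Q) \otimes \mathbb K$ for every subfield $\mathbb K$ of $\C$. Write an eigenvector as a finite sum $\sum z_i \otimes c_i$ with the $z_i$ linearly independent over $\Q$. The eigenvalue equation shows that multiplication by $\lambda$ preserves the rational span of the $c_i$, so $\lambda$ is algebraic, as was shown in \cite{hnrs}. Since $f^* - \lambda$ is defined over $K = \Q(\lambda)$, there is a nonzero $z \in \check H^1(X;K)$ with $f^*z = \lambda z$.

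Regard $K$ as a discrete additive group. The class $z$ corresponds to a nontrivial principal $K$--bundle $\tX \to X$, whose action we denote by $x + \gamma$. The space $\tX$ is locally compact and Hausdorff, and each compact subset meets only finitely many translates of any other. The equation $f^*z = \lambda z$ means that $f$ lifts to a homeomorphism $F$ of $\tX$ such that
\[
F(x+\gamma) = F(x) + \lambda\gamma .
\]

Using finitely many local sections, choose a compact set $D \subseteq \tX$ that meets every fibre, and a subset $D_0 \subseteq D$ that meets every fibre exactly once. The \emph{integer part} of $x \in \tX$ is the element $[x] \in K$ such that $x - [x] \in D_0$. It satisfies $[x+\gamma] = [x]+\gamma$ and takes finitely many values on each compact set. The \emph{digits} of $x$ are
\[
\omega_j(x) = [F^{j+1}x] - \lambda[F^jx], \qquad j \ge 0.
\]
They are unchanged when $x$ is translated, and $\omega_j = \omega_0 \circ F^j$. Hence they all belong to the finite set $\mathcal A = \{[Fx] : x \in D_0\}$. Put
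\begin{equation}\label{eq:wn}
w_n(x) = \sum_{j=0}^{n-1} \lambda^{n-1-j}\omega_j(x) = [F^nx] - \lambda^n[x].
\end{equation}
For an expanding place $v$ define $\phi_v \colon \tX \to K_v$ by
\[
\phi_v(x) = \lim_{n \to \infty} \lambda^{-n}[F^nx] = [x] + \sum_{j \ge 0} \lambda^{-j-1}\omega_j(x).
\]
This is the limit used in Franks' construction of semiconjugacies \cite{franks}. Clearly $\phi_v(x) - [x]$ is bounded, $\phi_v(x+\gamma) = \phi_v(x) + \gamma$ and $\phi_v \circ F = \lambda\phi_v$.

\begin{proposition}\label{prop:digits}
The functions $\phi_v$ are continuous, and
\[
\limsup_{n \to \infty} \frac1n \log\# w_n(\tX) \le h(f).
\]
\end{proposition}
\begin{proof}
The quotient of $\tX \times \tX$ by the diagonal action of $K$ is a covering space of $X \times X$, and it has an obvious section over the diagonal. This extends to a section $\vartheta$ over a compact neighbourhood $N$ of the diagonal \cite[Theorem II.9.5]{bredon}. Say that $x,y \in \tX$ are \emph{close} if the class of $(x,y)$ lies in $\vartheta(N)$. Close pairs form a neighbourhood of the diagonal of $\tX \times \tX$. Since $\vartheta(N)$ is compact, $[x]-[y]$ takes finitely many values on them, and so $\phi_v(x) - \phi_v(y)$ is bounded on them. Given $x$ and $n$, the points $F^nx$ and $F^ny$ are close for all $y$ near $x$, and then $|\phi_v(x)-\phi_v(y)|_v = O(|\lambda|_v^{-n})$. This proves continuity.

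The maps $(F \times F)\circ\vartheta$ and $\vartheta\circ(f \times f)$ are lifts of $f \times f$ that agree on the diagonal, so they are defined and agree on a neighbourhood $N'$ of it. Choose an open covering $\mathcal U$ with $U \times U \subseteq N'$ for all $U \in \mathcal U$. Two points in the same member of $\mathcal U^n$ have close lifts $x,y$, and by induction $F^nx$ and $F^ny$ are close as well. By \eqref{eq:wn} the number of possible values of $w_n(x) - w_n(y)$ is bounded independently of $n$. Thus $\# w_n(\tX) = O(s(\mathcal U^n))$.
\end{proof}

The same construction applied to $F^{-1}$ and $\lambda^{-1}$ gives, for each contracting place $v$, a continuous function $\phi_v \colon \tX \to K_v$ such that $\phi_v(x) - [x]$ is bounded.

The hypothesis $z \neq 0$ will be used only through the next lemma.

\begin{lemma}\label{lem:noncompact}
Some connected component of $\tX$ is not compact.
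\end{lemma}
\begin{proof}
Let $Z$ be a compact component. If $Z$ meets $Z+\gamma$, then $Z = Z + n\gamma$ for all $n$, which forces $\gamma = 0$. Hence $Z$ has a neighbourhood that is disjoint from its nontrivial translates. In a locally compact Hausdorff space a compact component has a basis of compact open neighbourhoods, so we may take this neighbourhood to be compact and open. It projects homeomorphically onto a clopen subset of $X$. If all components were compact, $X$ would have a finite partition into clopen sets over which the bundle has sections, and $z$ would vanish.
\end{proof}

\section{Entropy at a given scale}\label{sec:scale}

In this section and the next, $\lambda$ is a stable algebraic number and $Q$ is a set of expanding places. On $K_Q$ we use $\|x\| = \max_v |x_v|_v$ and the ball $B = \{\|x\| \le 1\}$.

\subsection{Partitions}

For $n \ge 0$ let $\mathcal D_n$ be the following product partition of $K_Q$. At a finite place take the cosets of $\{|x|_v \le |\lambda|_v^{-n}\}$, and at an archimedean place take the dyadic intervals or squares of side $2^{-\lfloor n\log_2|\lambda|_v\rfloor}$. These partitions are nested. A cell of $\mathcal D_n$ has Haar measure comparable to $e^{-nm_Q}$, so it contains $O(e^{Lm_Q})$ cells of $\mathcal D_{n+L}$, and any two of its points satisfy $\|\lambda^n(x-y)\| \le 3$.

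For a bounded random variable $Y$ in $K_Q$ let $Y^{(n)}$ be the cell of $\mathcal D_n$ that contains it, and put $H_n(Y|\mathcal F) = H(Y^{(n)}|\mathcal F)$. We use two facts without comment. If $\|\lambda^n(Y-Y')\| \le R$, then $Y^{(n)}$ and $Y'^{(n)}$ determine each other up to $O_R(1)$ choices. If $Y'$ is $\mathcal F$--measurable, then $H_{n+j}(Y' + \lambda^{-j}Y|\mathcal F) = H_n(Y|\mathcal F) + O(1)$.

We also need the inequality of Kaimanovich and Vershik \cite{kv}: if $Y,Y_1,\ldots,Y_k$ are independent given $\mathcal F$, then
\begin{equation}\label{eq:kv}
H_n\Big(Y + \sum_{i=1}^k Y_i \Big| \mathcal F\Big) \le \sum_{i=1}^k H_n(Y+Y_i|\mathcal F) - (k-1)H_n(Y|\mathcal F) + O_k(1).
\end{equation}
In a discrete abelian group this holds without error term, by induction from $I(Y_1;Y+Y_1+Y_2) \le I(Y_1;Y+Y_1)$. The cells of $\mathcal D_n$ form such a group when dyadic cells are labelled by a corner, and the cell of a sum is the sum of the cells up to $O_k(1)$ choices.

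\subsection{Smoothing along lines}

Group the coordinates of $u \in K_Q$ according to the place $p$ of $\Q$ below them, so that $u = (u_p)_p$. A \emph{line} is a one--dimensional $\Q_p$--subspace of one of the factors $\prod_{v \in Q,\, v|p} K_v$. Let $\mathcal L$ be the compact space of all lines together with an isolated point, the zero subspace. Multiplication by $\lambda$ is a homeomorphism of $\mathcal L$. For $V \in \mathcal L$ we denote by $\tau_V$ a uniformly distributed point of $V \cap B$, always drawn independently of everything else given $V$.

Fix an integer $l \ge 1$ and put $R = 3\|\lambda\|^l$. Let $\nu$ be a compactly supported probability measure on $K_Q$ and let $i \ge l$. Take $Y,Y'$ of law $\nu$ that lie in the same cell of $\mathcal D_{i-l}$ and are independent given that cell. Then $\|\lambda^i(Y-Y')\| \le R$. Define
\[
\theta_i(\nu) = \Prob\big(\|\lambda^i(Y-Y')\| \ge 1\big).
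\]
Lemma \ref{lem:compare} gives a constant $C_0$, independent of $l$, such that
\begin{equation}\label{eq:fano}
H(Y^{(i)}|Y^{(i-l)}) = H(Y^{(i)}|Y'^{(i)}) \le l\, m_Q\, \theta_i(\nu) + C_0 .
\end{equation}
The following lemma says that when $\theta_i(\nu)$ is not small, a high convolution power of $\nu$ is almost invariant along a line during $M$ consecutive scales.

\begin{lemma}\label{lem:smoothing}
Given $\epsilon > 0$ and $M \ge l$ there exists $k$ with the following property. If $i \ge M$ and $\theta_i(\nu) \ge \epsilon$, there are $i' \in \{i-M,i\}$ and a line $V$ such that, for any random variable $\tau$ in $V \cap \lambda^{-i'}B$, one can construct $\sigma$ and $\sigma'$ of law $\nu^{*k}$, with $\sigma$ independent of $\tau$, for which
\[
\Prob\big( \|\lambda^{i'+M}(\sigma' - \sigma - \tau)\| \le R+1 \big) \ge 1 - 1/M .
\]
\end{lemma}
\begin{proof}
Multiply all the variables by $\lambda^i$, so that $i$ becomes $0$, and let $\mathcal K = \{1 \le \|u\| \le R\}$. We claim that there is a bound $b_1$, depending on $M$ and $R$, with the following property: for each $u \in \mathcal K$ there are $i' \in \{-M,0\}$ and a line $V$ such that every $y \in V \cap \lambda^{-i'}B$ satisfies $\|\lambda^{i'+M}(y - bu)\| \le R$ for some integer $b$ with $|b| \le b_1$.

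Choose an integer $b_0 \ge 2$ so divisible that $\|\lambda^M b_0 u_p\| \le 1$ for all $u \in \mathcal K$ and all finite $p$. Suppose first that also $\|\lambda^M b_0 u_\infty\| \le 1$. Then $\|u_p\| \ge 1$ for some finite $p$, and we take $V = \Q_pu_p$ and $i' = 0$. Any $y \in V \cap B$ is $cu_p$ with $c \in \Z_p$. By the Chinese remainder theorem there is $0 \le b < b_0$ with $b - c \in b_0\Z_p$ and $b \in b_0\Z_{p'}$ for all primes $p' \ne p$, and this $b$ works. Suppose now that $\|\lambda^M b_0 u_\infty\| > 1$. We take $V = \R u_\infty$ and $i' = -M$. Any $y \in V \cap \lambda^MB$ is $cu_\infty$ with $|c| \le b_0\|\lambda\|^{2M}$, and $b = \lfloor c \rfloor$ works. The claim is proved.

Choose $r$ so large that the number of heads in $r$ fair tosses has a law within $1/(2M)$, in total variation, of its translates by integers $|b| \le b_1$. Let $\mathcal O$ be a symmetric open neighbourhood of $0$ such that sums of $2r$ of its elements lie in $\lambda^{-M}B$. Finitely many sets $u + \mathcal O$ with $u \in \mathcal K$ cover $\mathcal K$. So for one such $u$ we have $\Prob(Y - Y' \in u + \mathcal O) \ge \epsilon'$, where $\epsilon' > 0$ does not depend on $\nu$. Let $i'$ and $V$ be given by the claim for this $u$. Condition on $\tau$ and let $b$ be the integer that corresponds to $y = \tau$.

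Take $k$ independent copies of $(Y,Y')$. In each pair select $Y$ or $Y'$ according to whether a fair coin shows heads or tails, and let $\sigma$ be the sum of the selected points. Its law is $\nu^{*k}$. If $k$ is large, then with probability at least $1 - 1/(2M)$ there are $r$ pairs with $Y - Y' \in u + \mathcal O$. In that case define $\sigma'$ by tossing again the coins of the first $r$ such pairs, and otherwise put $\sigma' = \sigma$. The new tosses can be coupled with the old ones so that, with probability at least $1 - 1/(2M)$, the number of heads changes by exactly $b$. When this happens $\sigma' - \sigma - bu \in \lambda^{-M}B$, and the lemma follows.
\end{proof}

\subsection{Invariant families of lines}

Stability of $\lambda$ ensures that independent lines from an invariant family are transverse in a quantitative way.

\begin{lemma}\label{lem:lines}
Let $\pi$ be an ergodic $\lambda$--invariant probability measure on $\mathcal L \setminus \{0\}$. There is a nonempty set $P \subseteq Q$ of places over a single $p$ such that almost every line lies in $K_P$ and the following holds. Let $s = \dim_{\Q_p}K_P$ and let $\Delta(V_1,\ldots,V_s)$ be the Haar measure in $K_P$ of $(V_1 \cap B) + \cdots + (V_s \cap B)$. Then $\int\Delta^{-\kappa}\,d\pi^{\otimes s} < \infty$ for some $\kappa > 0$.
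\end{lemma}
\begin{proof}
The set $P$ of nonzero coordinates of a generator $u$ of the line is invariant, hence almost surely constant. For $v,v' \in P$ the ratio $|u_v|_v/|u_{v'}|_{v'}$ depends only on the line and is multiplied by $|\lambda|_v/|\lambda|_{v'}$ at each step. Since $\pi$ is invariant, $|\lambda|_v = |\lambda|_{v'}$. Therefore the closure $\mathcal G$ of the powers of $\lambda$ in $K_P^\times/\Q_p^\times$ is a compact group. Being a closed subgroup of a Lie group over $\Q_p$, it is an analytic submanifold. The measure $\pi$ is $\mathcal G$--invariant and ergodic, so it is the image of the Haar measure of $\mathcal G$ under $g \mapsto \Q_p\,gu$ for some $u \in K_P^\times$. Near any point of $\mathcal G^s$ choose analytic lifts $g_1,\ldots,g_s$ to $K_P^\times$. Then $\Delta$ is comparable to the absolute value of the analytic function $\det(g_1,\ldots,g_s)$.

Every nonempty open subset of $\mathcal G$ contains the classes of $\lambda^j$, $\lambda^{j+r},\ldots,\lambda^{j+(d-1)r}$ for some $j$ and some $r \ge 1$, because $\lambda^r$ can be taken arbitrarily near the identity. By stability these numbers are a basis of $K$ over $\Q$, so they span $K_P$ over $\Q_p$. We can thus choose independent vectors from any $s$ nonempty open sets, and the determinant does not vanish identically on any open set. By the Weierstrass preparation theorem, in suitable local coordinates it is a unit times a monic polynomial in one variable, of degree $e$ say. Its absolute value raised to $-\kappa$ is locally integrable when $\kappa e < 1$, and compactness concludes the proof.
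\end{proof}

\section{Entropy of random expansions}\label{sec:projection}

Let $\mathcal A \subseteq K$ be finite and let $T$ be the shift on the space $\Omega$ of sequences $\omega = (\omega_j)_{j \ge 0}$ in $\mathcal A$. We write $\omega_{[i,j)} = (\omega_i,\ldots,\omega_{j-1})$. Define $w_n \colon \Omega \to K$ by the sum in \eqref{eq:wn}, let $\zeta_n$ be the image of $\lambda^{-n}w_n$ in $K_Q$, and let $\xi = \lim\zeta_n$. Then
\[
w_{n+j} = \lambda^jw_n + w_j\circ T^n, \qquad \xi = \zeta_n + \lambda^{-n}\,\xi\circ T^n .
\]
For a probability measure $\mu$ on $\Omega$ put $b_n(\mu) = H(w_n|\zeta_n^{(n)})$. This is a continuous and concave function of $\mu$. Up to $O(1)$ choices the cell $\zeta_{n+j}^{(n+j)}$ determines $\zeta_n^{(n)}$ and, together with $w_n$, it determines $\zeta_j^{(j)}\circ T^n$. Hence there is a constant $C_1$ such that
\begin{equation}\label{eq:subadd}
b_{n+j}(\mu) \le b_n(\mu) + b_j(T^n\mu) + C_1 .
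\end{equation}
When $\mu$ is invariant, subadditivity gives the limits
\[
g = \lim_n \frac{H(w_n)}{n}, \qquad b(\mu) = \lim_n\frac{b_n(\mu)}{n} = \inf_n \frac{b_n(\mu) + C_1}{n},
\]
and therefore also $h_Q = \lim_n H_n(\xi)/n = g - b(\mu)$. The number $g$ is the Garsia entropy \cite{garsia}. Evidently $h_Q \le \min\{g,m_Q\}$, $h_Q$ increases with $Q$, and $h_\emptyset = m_\emptyset = 0$.

\begin{theorem}\label{teo:projection}
If $\lambda$ is stable and $\mu$ is ergodic, then $h_Q = \min\{g,m_Q\}$.
\end{theorem}

Following \cite{hochman}, the idea is that if $h_Q < g$, then $\zeta_n$ still has entropy at scales finer than $\mathcal D_n$, and yet adding it to the tail $\xi - \zeta_n$ does not raise the entropy of the tail. This forces $\xi$ to be spread along a line, which may be random. We first construct that line and then use Lemma \ref{lem:lines} to replace it with a whole factor $K_P$.

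\subsection{Construction of an invariant line}

\begin{proposition}\label{prop:line}
Let $\mu$ be invariant, $Q \neq \emptyset$ and $h_Q < g$. There is a random pair $(\omega,V) \in \Omega\times\mathcal L$, with law invariant under $T \times \lambda$, such that $\omega$ has law $\mu$, $\Prob(V \ne 0) > 0$ and, as $L \to \infty$,
\begin{equation}\label{eq:line}
I(\omega_{[0,L)};V) = o(L), \qquad H_L(\zeta_L + \tau_V|V) \le Lh_Q + o(L).
\end{equation}
\end{proposition}
\begin{proof}
Let $h(\mu)$ be the entropy of $\mu$ and put $\delta_L = H(\omega_{[0,L)}) - Lh(\mu)$, so that $\delta_L = o(L)$. By stationarity, the mutual information between a block of $L$ digits and all the digits before it is at most $\delta_L$. The same holds for all the digits after it.

\smallskip

\textbf{Step 1} (Parameters). A nonzero difference of two values of $\lambda^{-n}w_n$ has absolute value at most $e^{O(n)}$ at every place, and at most $1$ outside a fixed finite set of places. By the product formula its absolute value is at least $e^{-O(n)}$ at each place of $Q$. So there is an integer $q \ge 2$ such that $\zeta_n^{(qn)}$ determines $w_n$ for all $n$. With $c = (g-h_Q)/q$ we get, for large $n$,
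\begin{equation}\label{eq:fine}
H(\zeta_n^{(qn)}|\zeta_n^{(n)}) = (g-h_Q)n + o(n) \ge c(q-1)n .
\end{equation}
Fix an integer $l \ge 2C_0/c$ and put $\epsilon = c/(5m_Q)$. Now take any $M \ge l$, then $k$ from Lemma \ref{lem:smoothing}, then $N$ large in terms of $M$ and $k$, and finally a sufficiently large multiple $n$ of $N$. Constants written $O(1)$ do not depend on $M,k,N,n$ or $L$.

Put $\zeta = \zeta_n$ and $\eta = \xi - \zeta$. Divide the levels $[n,qn)$ into blocks $[j,j+N)$. The symbols $\avg_j$ and $\avg_i$ denote averages over the blocks and over the levels. For each block let $\nu_j$ be the conditional law of $\zeta$ given $\zeta^{(j)}$, which is a random measure determined by $\omega_{[0,n)}$.

\smallskip

\textbf{Step 2} (Lines). Call a level $i$ of the block $[j,j+N)$ \emph{active} if $j + M \le i \le j+N-M$ and $\theta_i(\nu_j) \ge \epsilon$. For $i$ in this range, \eqref{eq:fano} gives
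\[
\mathbb E\,\theta_i(\nu_j) \ge \frac{H(\zeta^{(i)}|\zeta^{(i-l)}) - C_0}{l\,m_Q}.
\]
Sum over these levels in all blocks and divide by $(q-1)n$. By \eqref{eq:fine} and the chain rule the result is at least $c/(2m_Q) - O(M/N) \ge 2\epsilon$. Hence the expected proportion of active levels is at least $\epsilon$.

In each block select active levels from left to right, always taking the first one at distance at least $2M$ from the previous choice. For each selected level, Lemma \ref{lem:smoothing} provides a line $V$ and a \emph{window} $[i',i'+M)$. The windows are disjoint and lie in the block. Put $V_i = \lambda^iV$ for $i$ in the window, and $V_i = 0$ for $i$ outside all windows. Each $V_i$ is a function of $\omega_{[0,n)}$, and
\begin{equation}\label{eq:Vi}
\avg_i \Prob(V_i \ne 0) \ge \epsilon/2, \qquad \avg_i \Prob(V_{i+1} \ne \lambda V_i) \le 2/M .
\end{equation}

\smallskip

\textbf{Step 3} (No growth of entropy). Let $\mathcal F_j$ be generated by $\zeta^{(j)}$ and $\eta^{(j)}$. It determines $\xi^{(j)}$ up to $O(1)$ choices. By the chain rule and $I(\zeta;\eta) \le \delta_n$, for large $n$ we have
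\begin{align*}
\avg_j H_{j+N}(\eta + \zeta|\mathcal F_j) &\le \avg_j H(\xi^{(j+N)}|\xi^{(j)}) + O(1) \le Nh_Q + O(1),\\
\avg_j H_{j+N}(\eta|\mathcal F_j) &\ge \avg_j H(\eta^{(j+N)}|\eta^{(j)},\zeta) \ge Nh_Q - 1 .
\end{align*}
Given $\omega$, draw $Y_1,\ldots,Y_k$ independently from $\nu_j$. The relative entropy of the law of $(\eta,\zeta^{(j+N)})$ with respect to that of $(\eta,Y_1^{(j+N)})$ is $I(\zeta^{(j+N)};\eta\,|\,\zeta^{(j)})$. The sum of these numbers over the blocks is at most $\delta_n$, so their average tends to $0$ as $n \to \infty$. By Pinsker's inequality the two pairs can be coupled so that the average probability that they differ tends to $0$. Lemma \ref{lem:compare} then allows us to replace $\eta + \zeta$ with $\eta + Y_1$ in the first estimate above. Since $\eta,Y_1,\ldots,Y_k$ are independent given $\mathcal F_j$, inequality \eqref{eq:kv} shows that $S = \eta + Y_1 + \cdots + Y_k$ satisfies
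\begin{equation}\label{eq:nogrowth}
\avg_j H_{j+N}(S|\mathcal F_j) \le Nh_Q + O_k(1).
\end{equation}

\smallskip

\textbf{Step 4} (Shorter ranges of scales). Let $1 \le L \le \sqrt M$. By the chain rule,
\begin{equation}\label{eq:chain}
\sum_{i=j}^{j+N-L} H(S^{(i+L)}|S^{(i)},\mathcal F_j) \le L\,H_{j+N}(S|\mathcal F_j).
\end{equation}
The digits $\omega_{[0,i)}$ determine $(\zeta^{(j)},\eta^{(j)})$ up to $O(1)$ choices, so the $i$th term is at least $H(S^{(i+L)}|S^{(i)},\omega_{[0,i)}) - O(1)$.

Condition on a value of $\omega_{[0,i)}$. This fixes $\nu_j$ and the windows. Moreover, $S$ becomes the sum of a constant, of $\lambda^{-i}\xi\circ T^i$, and of an independent variable $\sigma'$ of law $\nu_j^{*k}$. Suppose that $[i,i+L)$ lies in a window. By Lemmas \ref{lem:smoothing} and \ref{lem:compare}, replacing $\sigma'$ with $\sigma + \lambda^{-i}\tau_{V_i}$ changes $H(S^{(i+L)}|S^{(i)})$ by $O(1 + L/M) = O(1)$. Once we also condition on $\sigma$, the new sum has only $O(1)$ possible cells of level $i$. Therefore, for the given value of $\omega_{[0,i)}$,
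\[
H(S^{(i+L)}|S^{(i)}) \ge H_L(\xi\circ T^i + \tau_{V_i}) - O(1).
\]
When $V_i = 0$ the same inequality follows by conditioning on $\sigma'$. The remaining levels, near the end of a window or of a block, form a proportion $O(L/M)$, and at each of them the right hand side is $O(L)$. Since $N$ is large in terms of $M$ and $k$, we obtain from \eqref{eq:nogrowth} and \eqref{eq:chain} that
\begin{equation}\label{eq:local}
\avg_i H_L(\zeta_L\circ T^i + \tau_{V_i}\,|\,\omega_{[0,i)}) \le Lh_Q + O(1) \quad\text{for all } L \le \sqrt M .
\end{equation}

\smallskip

\textbf{Step 5} (Passing to the limit). Let $\mathbf P_M$ be the law of $(T^i\omega,V_i)$, with $i$ uniform in $[n,qn)$ and independent of $\omega$. Let $\mathbf P$ be a weak limit of these laws along a sequence $M \to \infty$. Its first marginal is $\mu$. By \eqref{eq:Vi} it is invariant and $\mathbf P(V \ne 0) \ge \epsilon/2$. The line $V_i$ is a function of $(i,\omega_{[0,i)})$, whose mutual information with $\omega_{[i,i+L)}$ is at most $\delta_L$. By lower semicontinuity, $I(\omega_{[0,L)};V) \le \delta_L$ under $\mathbf P$.

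Fix $L$. Partition $\mathcal L$ into finitely many sets with $\mathbf P$--null boundaries, so small that $\tau_V$ and $\tau_{V'}$ can be coupled with difference in $\lambda^{-L}B$ whenever $V$ and $V'$ lie in the same set. Let $V^*$ be a fixed representative of the set that contains $V$. In \eqref{eq:local} we may replace $V_i$ with $V_i^*$ at a cost $O(1)$, and then condition only on $V_i^*$ at a cost $\delta_L$. Thus, under $\mathbf P_M$,
\[
H_L(\zeta_L + \tau_{V^*}|V^*) \le Lh_Q + \delta_L + O(1).
\]
The left hand side is a continuous function of the law of the finite-valued pair $(\omega_{[0,L)},V^*)$, so the inequality also holds under $\mathbf P$. Conditioning on $V$ and replacing $\tau_{V^*}$ with $\tau_V$ gives \eqref{eq:line}.
\end{proof}

\subsection{Proof of Theorem \ref{teo:projection}}

We show by induction on the size of $Q$ that $h_Q < g$ implies $h_Q = m_Q$. This is clear for $Q = \emptyset$. Otherwise take $(\omega,V)$ from Proposition \ref{prop:line}.

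We first make $V$ ergodic. For a constant $C$ that does not depend on $L$ or on the law of the pair, both summands of
\[
e_L = \big(H_L(\zeta_L + \tau_V|V) - H_L(\zeta_L|V) + C\big) + I(\omega_{[0,L)};V)
\]
are nonnegative, and $e_L = o(L)$ by \eqref{eq:line}. Disintegrate the law of $(\omega,V)$ over the ergodic decomposition of the law of $V$. The components are invariant, and their first marginals equal $\mu$ because $\mu$ is ergodic. Hence $e_L$ is the average of its values on the components. By Fatou's lemma there is a component in which $V \ne 0$ almost surely and $\liminf e_L/L = 0$. We pass to that component. Then $V$ has an ergodic law $\pi$, and \eqref{eq:line} holds along a sequence of values of $L$, to which we restrict ourselves.

Let $P$, $s$ and $\kappa$ be as in Lemma \ref{lem:lines}. Given $\omega_{[0,L)}$, draw $\mathbf V = (V_1,\ldots,V_s)$ by taking independent samples from the conditional law of $V$. The law of $(\omega_{[0,L)},V_1,\ldots,V_s)$ has relative entropy $sI(\omega_{[0,L)};V) = o(L)$ with respect to the product of its marginals. Consequently $I(\omega_{[0,L)};\mathbf V) = o(L)$, and \eqref{eq:dv} with $\varphi = -\kappa\log\Delta$ gives $\mathbb E\log\Delta(\mathbf V) \ge -o(L)$.

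Put $\tau = \tau_{V_1} + \cdots + \tau_{V_s}$. We have $H_L(\zeta_L|\mathbf V) \ge Lh_Q - o(L)$, and $H_L(\zeta_L + \tau_{V_i}|\mathbf V) \le Lh_Q + o(L)$ for each $i$. By \eqref{eq:kv},
\[
H_L(\zeta_L + \tau|\mathbf V) \le Lh_Q + o(L).
\]
To bound the same entropy from below, consider first the coordinates in $Q \setminus P$. They are not affected by $\tau$ and contribute at least $Lh_{Q\setminus P} - o(L)$. Given $\mathbf V$ and $\zeta_L$, the coordinates in $P$ are uniformly distributed on a set of measure $\Delta(\mathbf V)$, so they contribute at least $Lm_P + \mathbb E\log\Delta(\mathbf V) - O(1)$ more. It follows that $h_Q \ge h_{Q\setminus P} + m_P$. Since $h_{Q \setminus P} \le h_Q < g$, the induction hypothesis gives $h_{Q\setminus P} = m_{Q\setminus P}$, and so $h_Q = m_Q$. \qed

\section{Application: the optimal form of Manning's theorem}\label{sec:main}

We can now state the main results. Recall the definition of $E(\lambda)$ from \eqref{eq:E} and its explicit form \eqref{eq:E2}.

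\begin{theorem}\label{teo:lower}
Let $f \colon X \to X$ be a continuous map of a compact Hausdorff space and let $\lambda \neq 0$ be an eigenvalue of $f^* \colon \check H^1(X;\C) \to \check H^1(X;\C)$. Then $\lambda$ is algebraic and $h(f) \ge E(\lambda)$.
\end{theorem}

\begin{theorem}\label{teo:upper}
For every algebraic number $\lambda \ne 0$ and every $\epsilon > 0$ there is a homeomorphism $f$ of a one--dimensional metric continuum $X$ such that $\lambda$ is an eigenvalue of $f^*$ in $\check H^1(X;\C)$ and $h(f) \le E(\lambda) + \epsilon$.
\end{theorem}

We do not claim that the value $E(\lambda)$ is always attained. In terms of the degree alone, the theorems give the following.

\begin{corollary}\label{cor:degree}
In the situation of Theorem \ref{teo:lower}, let $d$ be the degree of $\lambda$.
\begin{itemize}
\item[(i)] $h(f) \ge m(\lambda)/d$. In particular $h(f) > 0$ unless $\lambda$ is a root of unity.
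\item[(ii)] $h(f) \ge (\log|\lambda|)/\max\{1,d-1\}$, and for no $d$ can the denominator be decreased.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) follows from \eqref{eq:E2}, because $m(\lambda) \le \log a(\lambda) + d\log\rho(\lambda)$ and likewise for $\lambda^{-1}$.

For (ii) we may assume that $|\lambda| > 1$ and, passing to a power, that $\lambda$ is stable. Clearly $\Lambda(\lambda) \ge \log|\lambda|$. On the other hand
\[
a(\lambda^{-1}) = a(\lambda)\prod_i|\lambda_i| \ge |\lambda|\,\rho(\lambda^{-1})^{-(d-1)},
\]
so $\log|\lambda| \le \max\{1,d-1\}\,\Lambda(\lambda^{-1})$. This proves the inequality. For $d = 1$ the doubling map of the circle gives equality. For $d \ge 2$ and an integer $N \ge 3$, consider $t^d - Nt^{d-1} - 1$. It has a real root $\lambda > N$ and, by Rouch\'e's theorem, $d-1$ roots $\lambda_i$ in the open unit disc. It is irreducible, since a nonconstant monic factor not vanishing at $\lambda$ would have a nonzero constant term of modulus less than $1$. The small roots satisfy $|\lambda_i|^{-(d-1)} = |\lambda_i - N| \le N+1$, and hence $E(\lambda) \le \log(N+1)/(d-1)$. Now apply Theorem \ref{teo:upper} and let $N \to \infty$.
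\end{proof}

\subsection{Why does Manning's inequality fail?}

A homeomorphism and its inverse have the same entropy, but a matrix and its inverse need not have the same spectral radius. This asymmetry is familiar for automorphisms of free groups \cite{hm}, and it yields a simple counterexample.

Take a wedge of three circles $e_1,e_2,e_3$ and the map $e_1 \mapsto e_2$, $e_2 \mapsto e_3$, $e_3 \mapsto e_1e_2^3$. Its eigenvalues in cohomology are the roots of $t^3 - 3t - 1$, namely $\beta = 1.879\ldots$, $-1.532\ldots$ and $-0.347\ldots$. If the circles have lengths $1,\beta,\beta^2$, the map can be taken with constant slope $\beta$, so its entropy is at most $\log\beta$. The inverse of its natural extension also has entropy at most $\log\beta$, and it has an eigenvalue of modulus $2.879\ldots > \beta$. This is the reason why negative values of $n$ appear in \eqref{eq:E}.

\subsection{Proof of Theorem \ref{teo:upper}}

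Let $\lambda^r$, $r \ge 1$, be a power of least degree $d_*$. Since we can invert the homeomorphism at the end, we may assume that $E(\lambda) = \Lambda(\lambda^r)/r$. Let $n$ be a large multiple of $r$ and put $\beta = \lambda^n$, so that $\Q(\beta) = \Q(\lambda^r)$ and $\Lambda(\beta) = nE(\lambda)$.

Identify the ring of integers $\Gamma_0$ of $\Q(\lambda^r)$ with $\Z^{d_*}$, and let $G$ be the standard grid graph with these vertices. The subgroup $\Gamma_1 = \Gamma_0 \cap \beta^{-1}\Gamma_0$ is the denominator ideal of $\beta$ and has index $a(\beta)$. Send each vertex $x$ to the coordinatewise integer part of $\beta x$. Extend this to a map $\tilde\psi \colon G \to G$ that carries edges to shortest paths at constant speed and satisfies $\tilde\psi(x+\gamma) = \tilde\psi(x) + \beta\gamma$ for $\gamma \in \Gamma_1$. Multiplication by $\lambda^r$ is diagonalizable over $\C$, so $\tilde\psi$ has Lipschitz constant at most $C\rho(\beta)$, where $C \ge 1$ does not depend on $n$.

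Consider the finite graphs $G_i = G/\Gamma_i$. There are two maps from $G_1$ to $G_0$: the covering map $\iota$, of degree $a(\beta)$, and the map $\psi$ induced by $\tilde\psi$. Let $z_0 \in H^1(G_0;\C)$ assign to each loop the displacement of its lift, an element of $\Gamma_0 \subseteq \C$. Then $\psi^*z_0 = \beta\,\iota^*z_0$.

Let $X_k$ be the component of $(0,\ldots,0)$ in
\[
\{(x_0,\ldots,x_k) \in G_1^{k+1} : \psi(x_i) = \iota(x_{i+1}) \text{ for } 0 \le i < k\}.
\]
Through its first coordinate, $X_k$ is a covering space of $G_1$ of degree at most $a(\beta)^k$. Thus $X' = \varprojlim X_k$ is a one--dimensional metric continuum, and the shift is a map $f' \colon X' \to X'$ with a fixed point. Finite coverings induce injections in cohomology with complex coefficients, so $z = x_0^*\iota^*z_0$ is a nonzero element of $\check H^1(X';\C)$. It satisfies $f'^*z = x_1^*\iota^*z_0 = x_0^*\psi^*z_0 = \beta z$. Each edge of $G_1$ has at most $a(\beta)^k$ lifts to $X_k$, and along each lift all the coordinates move with speed at most $(C\rho(\beta))^k$. For fixed $n$ and $\delta > 0$, the space $X_k$ therefore has a $\delta$--dense subset, for the maximum metric, with $O((Ca(\beta)\rho(\beta))^k)$ points. Hence $h(f') \le nE(\lambda) + \log C$.

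Finally, join $n$ copies of $X'$, numbered from $0$ to $n-1$, at the fixed point. Map each copy to the next one by the identity, and the last one to the first by $f'$. The resulting map has entropy $h(f')/n \le E(\lambda) + (\log C)/n$. The class that restricts to $\lambda^iz$ on the $i$th copy is an eigenvector with eigenvalue $\lambda$. For large $n$, the natural extension is the required homeomorphism. \qed

\subsection{Proof of Theorem \ref{teo:lower}}

By passing to the natural extension we may assume that $f$ is a homeomorphism. We saw in Section \ref{sec:digits} that $\lambda$ is algebraic. If it is a root of unity then $E(\lambda) = 0$. Otherwise we replace $f$ with an iterate and assume that $\lambda$ is stable. We use the notation of Section \ref{sec:digits} and distinguish two cases.

\begin{proposition}\label{prop:expanding}
If, for some expanding place $v$, the function $\phi_v$ is not constant on some component of $\tX$, then $h(f) \ge \Lambda(\lambda)$.
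\end{proposition}

\begin{proposition}\label{prop:neutral}
If, for every expanding or contracting place $v$, the function $\phi_v$ is constant on every component of $\tX$, then $h(f) \ge m(\lambda)$.
\end{proposition}

Applied to $f^{-1}$, the first proposition gives $h(f) \ge \Lambda(\lambda^{-1})$ when $\phi_v$ is not constant on a component for some contracting $v$. Since $m(\lambda) \ge \Lambda(\lambda)$, in all cases $h(f) \ge \min\{\Lambda(\lambda),\Lambda(\lambda^{-1})\} = E(\lambda)$. So the two propositions imply the theorem. We prove the first one now and the second one in Section \ref{sec:neutral}.

\begin{proof}[Proof of Proposition \ref{prop:expanding}]
Let $Z$ be the component in the statement, and let $Q$ be the set of expanding places whose functions are constant on $Z$. It contains all the finite expanding places, because their completions are totally disconnected. Among the expanding places not in $Q$, let $v$ have the largest $|\lambda|_v$. Then
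\begin{equation}\label{eq:target}
m_Q + \log|\lambda|_v \ge \log a(\lambda) + \log\rho(\lambda) = \Lambda(\lambda).
\end{equation}

Some real linear projection of the connected set $\phi_v(Z)$ contains an interval. As $K$ is countable, after translating $Z$ we may assume that the image of $Z_0 = \{x \in Z : [x] = 0\}$ has positive outer measure in that projection. On $Z_0$ we have $\phi_v = \lambda^{-N}w_N + O(|\lambda|_v^{-N})$, so $w_N$ takes at least $c|\lambda|_v^N$ values on $Z_0$, with $c > 0$ independent of $N$. By contrast, the expansion $\xi \in K_Q$ is constant on $Z_0$, so $\zeta_N^{(N)}$ takes $O(1)$ values.

Let $\Sigma \subseteq \Omega$ be the closure of the set of digit sequences of points of $\tX$. It satisfies $T\Sigma \subseteq \Sigma$. Choose one point of $Z_0$ for each value of $w_N$, and let $\mu_N$ be uniform on their digit sequences. Then $b_N(\mu_N) \ge N\log|\lambda|_v - O(1)$. We now average as in Misiurewicz's proof of the variational principle \cite{misiurewicz}. Fix $n$ and divide $[0,N)$, in each of the $n$ possible ways, into intervals of length $n$ and two shorter ones. With $\bar\mu_N = \frac1N\sum_{j<N}T^j\mu_N$, inequality \eqref{eq:subadd} and concavity give
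\[
n\,b_N(\mu_N) \le N\big(b_n(\bar\mu_N) + C_1\big) + O(n^2).
\]
Hence any weak limit $\mu$ of the $\bar\mu_N$ is an invariant measure on $\Sigma$ with $b(\mu) \ge \log|\lambda|_v$.

On invariant measures the function $b$ is upper semicontinuous, being an infimum of continuous functions. It is also affine, because $b_n$ is affine up to an error $\log 2$. Its maximum over the invariant measures on $\Sigma$ is therefore attained at an extreme point, so we may assume that $\mu$ is ergodic. Since $g - h_Q = b(\mu) > 0$, Theorem \ref{teo:projection} gives $h_Q = m_Q$. By Proposition \ref{prop:digits} and \eqref{eq:target},
\[
h(f) \ge g = m_Q + b(\mu) \ge \Lambda(\lambda). \qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:neutral}}\label{sec:neutral}

In this case the components of $\tX$ need not carry any entropy. We use instead that the displacement between two distant points of a component is rotated by $\lambda$ for a long time with a small relative error, while a short block of digits reveals almost nothing about the angle. Combining many such displacements will produce nearly $e^{nm(\lambda)}$ values of $w_n$.

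\subsection{Displacements along components}

Let $P_0$ be the set of archimedean places with $|\lambda|_v = 1$. They are complex because $\lambda \ne \pm1$. Put $W = K_{P_0} = \C^{P_0}$ and $s = \dim_\R W$.

Let $Z$ be a component of $\tX$ and write $[Z] = \{[x] : x \in Z\}$. The sets $Z \cap (D+\gamma)$ with $\gamma \in [Z]$ form a locally finite closed covering of the connected set $Z$. So any two elements of $[Z]$ are joined by a sequence in $[Z]$ whose steps belong to the finite set $\{\gamma : D \cap (D+\gamma) \ne \emptyset\}$.

Let $\mathcal R$ be the set of all differences $[y]-[x]$ with $x$ and $y$ in a common component. There are constants $R_v$, almost all equal to $1$, such that
\begin{equation}\label{eq:strip}
|\gamma|_v \le R_v \quad\text{for all } \gamma \in \mathcal R \text{ and } v \notin P_0 .
\end{equation}
At finite places this holds because $\mathcal R$ lies in a finitely generated group. At the other places it holds because $\phi_v$ is constant on components and $\phi_v(x) - [x]$ is bounded. If $Z$ is not compact then $[Z]$ is infinite, and by \eqref{eq:count} and \eqref{eq:strip} it is unbounded in $W$. In particular $P_0 \neq \emptyset$, by Lemma \ref{lem:noncompact}.

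\subsection{An equidistribution lemma}

We use two classical results. The first is Baker's theorem \cite[Theorem 3.1]{baker}: given nonzero algebraic numbers $\alpha_1,\ldots,\alpha_t$ there is $A$ such that, for $b \in \Z^t$, the number $\prod\alpha_i^{b_i} - 1$ either vanishes or has modulus at least $(2+|b|)^{-A}$. The second is that a smooth measure on a compact real analytic submanifold of $\R^s$, no nonempty open subset of which lies in an affine hyperplane, has Fourier transform $O((1+|y|)^{-\kappa})$ for some $\kappa > 0$ \cite[Chapter VIII, \S 3.2]{stein}.

\begin{lemma}\label{lem:rotation}
There are $r \ge 1$ and $c > 0$ with the following property. Let $j_1,j_1',\ldots,j_r,j_r'$ be independent and uniform in $\{0,\ldots,J-1\}$, and put $G = \sum_{e=1}^r(\lambda^{j_e} - \lambda^{j'_e}) \in W$. Then $\Prob(G \in \Pi) = O(\vol\Pi)$, uniformly in $J$, for every polydisc $\Pi \subseteq W$ whose radii are at least $J^{-c}$.
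\end{lemma}
\begin{proof}
Let $\mathcal G$ be the closure of the powers of $\lambda$ in the unit torus of $W$. Any nonempty open subset of $\mathcal G$ contains a progression $\lambda^j,\lambda^{j+t},\ldots,\lambda^{j+dt}$ with $t \ge 1$. By stability its successive differences are a basis of $K$, so they span $W$. The decay estimate therefore applies to the Haar measure of $\mathcal G$.

For $y \in W$ expand the function $u \mapsto e^{i\langle y,u\rangle}$ on the unit torus as a Fourier series $\sum_b c_b(y)u^b$. If $\lambda^b = \prod_v\lambda_v^{b_v}$ equals $1$, then $u^b$ has average $1$ both on $\mathcal G$ and on $\{\lambda^j : 0 \le j < J\}$. Otherwise the first average is $0$ and, by Baker's theorem, the second has modulus at most $2(2+|b|)^A/J$. The derivatives of order $t$ of our function are $O((1+|y|)^t)$, so $\sum_b|c_b(y)|(2+|b|)^A = O((1+|y|)^{A'})$ for some $A' > 0$. Hence
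\[
\frac1J\sum_{j<J}e^{i\langle y,\lambda^j\rangle} = O\big((1+|y|)^{-\kappa} + (1+|y|)^{A'}/J\big).
\]
With $c = 1/(A'+\kappa)$, this is $O((1+|y|)^{-\kappa})$ for $|y| \le J^c$. Choose $r$ with $2r\kappa > s$. Then the modulus of the characteristic function of $G$ has integral $O(1)$ over $|y| \le J^c$. By Esseen's concentration inequality, the probability of any ball of radius $J^{-c}$ is at most a constant times $J^{-cs}$ times this integral. It remains to cover $\Pi$ with $O(J^{cs}\vol\Pi)$ such balls.
\end{proof}

\subsection{Final part of the proof}

Let $\tX_\infty$ be the union of the noncompact components of $\tX$. It is nonempty and invariant under $F$ and under translations. The numbers $N_n = \#w_n(\tX_\infty)$ are submultiplicative, so by Proposition \ref{prop:digits}
\[
h_\infty := \lim_n\frac{\log N_n}{n} = \inf_n\frac{\log N_n}{n} \le h(f).
\]
Write $m = m(\lambda) > 0$. Fix $\epsilon > 0$ and put $k = \lceil m/(c\epsilon)\rceil$ and $J = \lceil e^{\epsilon n}\rceil$, where $n$ tends to infinity. Implied constants may depend on $\epsilon$ but not on $n$. It suffices to prove that $h_\infty \ge m - s\epsilon$.

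\smallskip

\textbf{Step 1} (Choice of displacements). Take $N_J \ge e^{Jh_\infty}$ points $x \in \tX_\infty$ with $[x] = 0$ and with distinct values of $w_J$. For each of them, with component $Z$, we choose $t_1,\ldots,t_k \in [Z]$ and closed polydiscs $\Pi_0 \subseteq \cdots \subseteq \Pi_k$ centred at the origin of $W$. All the radii of $\Pi_0$ equal $J$. The set $[Z]$ contains $0$, is unbounded, and is connected by steps of bounded size. So for large $n$ it contains a point
\[
t_i \in J^c\,\Pi_{i-1}\setminus\tfrac12J^c\,\Pi_{i-1}.
\]
Let $\Pi_i$ be the smallest centred polydisc that contains $\Pi_{i-1}$ and $t_i$. At each step the volume is multiplied by at least $(J^c/2)^2$, so $\vol\Pi_k \ge e^{mn}$ for large $n$.

All the radii are $e^{O(n)}$. By \eqref{eq:count} and \eqref{eq:strip} there are $e^{O(n)}$ possible sequences $(t_i)$, so one sequence is shared by a set $\mathcal X$ of at least $e^{Jh_\infty - O(n)}$ of our points. Fix that sequence and put $t_0 = 0$. For $x \in \mathcal X$ choose points $y_0 = x, y_1,\ldots,y_k$ in its component with $[y_i] = t_i$, and put
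\[
\gamma_{i,j}(x) = [F^jy_i] - [F^jx] \in \mathcal R .
\]
Since $\gamma_{i,j+1} - \lambda\gamma_{i,j}$ is a difference of two digits and $\lambda$ acts isometrically on $W$,
\begin{equation}\label{eq:drift}
\gamma_{i,j}(x) = \lambda^jt_i + O(J) \quad\text{in } W, \text{ for } 0 \le j \le J .
\end{equation}

\smallskip

\textbf{Step 2} (Blocks of digits do not reveal the time). Choose $x \in \mathcal X$ and $j \in \{0,\ldots,J-1\}$ uniformly and independently, and put $U_i = w_n(F^jy_i)$. By \eqref{eq:wn},
\begin{equation}\label{eq:move}
U_i - U_0 = \gamma_{i,j+n}(x) - \lambda^n\gamma_{i,j}(x).
\end{equation}
We claim that
\begin{equation}\label{eq:blind}
I(U_i;j) = o(n) \quad\text{for } 0 \le i \le k .
\end{equation}
The difference $w_J(y_i) - w_J(x) = \gamma_{i,J}(x) - \lambda^Jt_i$ takes $e^{O(n)}$ values, by \eqref{eq:count}, \eqref{eq:strip} and \eqref{eq:drift}. Hence $H(w_J(y_i)) \ge Jh_\infty - O(n)$. On the other hand, for each residue class modulo $n$, the value of $w_J(y_i)$ is determined by the $w_n(F^{j'}y_i)$ with $0 \le j' < J$ in that class, together with at most $2n$ further digits. Adding the resulting $n$ inequalities gives
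\[
J\,H(U_i|j) \ge n\big(Jh_\infty - O(n)\big),
\]
that is, $H(U_i|j) \ge nh_\infty - o(1)$. Since $H(U_i) \le \log N_n = nh_\infty + o(n)$, the claim follows.

\smallskip

\textbf{Step 3} (A random walk). Given a value $u$ of $U_0$, a \emph{move of type $i$} is performed as follows. Draw $(x,j)$ from its law conditioned on $U_0 = u$. Then draw $(x',j')$ from the law of $(x,j)$ conditioned on $U_i$ taking the value $U_i(x,j)$. The new state is $U_0(x',j')$. If $u$ has the law of $U_0$, then both $(x,j)$ and $(x',j')$ are uniform, and the new state has the law of $U_0$ again.

Start from a state $u$ with that law and perform $r$ moves of each type $i = 1,\ldots,k$. Call the final state $u'$. Let $\mathbf P$ be the joint law of $u$ and the $2rk$ times that have been drawn, and let $\mathbf P_0$ be the product of the laws of these $2rk+1$ variables. Each time depends on the earlier choices only through the value of $U_0$ or $U_i$ on which it was conditioned. By the chain rule and \eqref{eq:blind},
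\begin{equation}\label{eq:kl}
D(\mathbf P\|\mathbf P_0) = o(n).
\end{equation}

Let $G_i$ be the sum of $\lambda^j - \lambda^{j'}$ over the moves of type $i$. Adding \eqref{eq:move} along the walk gives $u' - u = \alpha - \lambda^n\beta$, where $\alpha$ and $\beta$ are sums of $2rk$ elements of $\mathcal R = -\mathcal R$. By \eqref{eq:drift} there is a constant $C$ such that
\begin{equation}\label{eq:beta}
\sum_{i=1}^kG_it_i \in \beta + C\,\Pi_0 .
\end{equation}

\smallskip

\textbf{Step 4} (Counting). Fix $u$ and $u'$, and consider the difference of two values of $\beta$ compatible with them. At an expanding place it is $O(|\lambda|_v^{-n})$, because $\alpha$ is bounded there. In $W$ it lies in a bounded multiple of $\Pi_k$, by \eqref{eq:beta}. At the remaining places it is bounded, and by $1$ at all those outside a fixed finite set. By \eqref{eq:count} there are $O(e^{-mn}\vol\Pi_k)$ such values. There are at most $N_n$ choices for $u'$, so each $u$ is compatible with $O(N_ne^{-mn}\vol\Pi_k)$ values of $\beta$.

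Now fix $\beta$ and estimate the probability of \eqref{eq:beta} under $\mathbf P_0$, for which $u,G_1,\ldots,G_k$ are independent and Lemma \ref{lem:rotation} applies to each $G_i$. Reveal them in the order $G_k,\ldots,G_1$. The terms with index less than $i$ lie in a bounded multiple of $\Pi_{i-1}$. So once $G_k,\ldots,G_{i+1}$ are known, \eqref{eq:beta} confines $G_it_i$ to a translate of a bounded multiple of $\Pi_{i-1}$. Denote the radii of $\Pi_i$ by $r_{i,v}$. In each coordinate either $r_{i,v} = |t_i|_v$ or $r_{i,v} = r_{i-1,v}$, and in the latter case we simply use $|G_i|_v \le 2r$. Thus $G_i$ is confined to a polydisc with radii $C'r_{i-1,v}/r_{i,v} \ge J^{-c}$, for a constant $C' \ge 1$. By the lemma this has probability $O(\vol\Pi_{i-1}/\vol\Pi_i)$. Multiplying over $i$, the probability of \eqref{eq:beta} is $O(J^s/\vol\Pi_k)$.

Together, the two estimates show that the support of $\mathbf P$ has $\mathbf P_0$--measure $O(N_ne^{-mn}J^s)$. By \eqref{eq:dv} and \eqref{eq:kl},
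\[
o(n) \ge mn - \log N_n - s\log J - O(1).
\]
Dividing by $n$ gives $h_\infty \ge m - s\epsilon$. This proves Proposition \ref{prop:neutral} and completes the proof of Theorem \ref{teo:lower}. \qed

\end{document}
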